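\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\CG}{\mathcal G}
\newcommand{\CE}{\mathcal E}
\newcommand{\drm}{\mathrm d}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\title{\bfseries Random geometric graphs and the Anderson Hamiltonian\\ in dimensions one, two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the limit law of the largest adjacency eigenvalues of the random geometric graph on the torus of dimension $d\le3$, for intensity $n$ and radius of order $n^{-1/4}$. After renormalisation, they converge to the eigenvalues of the Anderson Hamiltonian with white noise potential, and the Perron vector converges to its ground state. For smaller radii, this implies that the Perron vector is localised.
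\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 05C80; 60B20; 60H25}

\tableofcontents

\section*{Introduction}

The random geometric graph of radius $r$ has as vertices the points of a Poisson process $\eta$ of intensity $n$ on the unit torus $\IT^d$, and its adjacency matrix is
$$
A_{XY}=\mathbf 1_{\{0<|X-Y|\le r\}},\qquad X,Y\in\eta.
$$
It is the basic model of a spatial network, see \cite{Penrose}, and $A$ is one of the Euclidean random matrices of Mézard, Parisi and Zee \cite{MPZ}. Its largest eigenvalue is the growth rate of the number of walks. The associated Perron vector is widely used to rank the vertices, a ranking that loses its meaning when the vector localises \cite{MZN}. This work concerns the law of the top of the spectrum when $d\le3$, the radius goes to $0$ and the mean degree $D=n|B_r|$ goes to infinity. On slowly varying vectors, one has formally
$$
\frac{D-A}{Dr^2}\approx-\kappa\Delta-\sigma_n\xi,\qquad\kappa:=\frac1{2d+4},\qquad\sigma_n:=\frac1{\sqrt n\,r^2},
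$$
where the white noise $\xi$ describes the fluctuations of the density of points. Geometry and disorder are thus in balance for $r\asymp n^{-1/4}$, that is $D\asymp n^{1-d/4}$. For $d\ge2$, the right-hand side is a singular operator which exists only after an infinite renormalisation.

\medskip

For a fixed kernel, the extreme eigenvalues approximate those of a deterministic integral operator. Their fluctuations were studied by Koltchinskii and Giné \cite{KG} and by Chatterjee and Huang \cite{CH}, see also \cite{AABR} for geometric graphs of fixed radius. For shrinking radii, Bordenave \cite{Bordenave} studied the empirical spectral measure, and Hirsch, Nam and Otto \cite{HNO} proved a central limit theorem for linear statistics. The low spectrum of the graph Laplacian has a deterministic limit, see \cite{GGHS}. The adjacency matrix behaves differently since constants are not eigenvectors, as observed numerically in \cite{SD}. To our knowledge, its edge at the scale $r\asymp n^{-1/4}$ had not been identified.

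\medskip

The closest work is the recent article of Chakraborty and Luh \cite{CL} on a different model, where the edges of a power of the cycle are deleted independently. They obtain a localisation transition and, at the critical bandwidth, the one-dimensional Schrödinger operator with white noise potential. That operator is a form perturbation of the Laplacian and needs no renormalisation. In two dimensions, the lattice Anderson model with independent potential was shown to converge by Chouk, Gairing and Perkowski \cite{CGP} with paracontrolled calculus. Here we reach dimension three, for a matrix with dependent entries in which the same points carry both the potential and the kinetic term.

\bigskip

{\noindent\large\textbf{Main results}}

\medskip

Throughout, $d\in\{1,2,3\}$ and $n\to\infty$ along a sequence of real numbers, with $r\to0$ and $D\to\infty$. Let $\mu:=\eta/n$ and let $\lambda_1\ge\lambda_2\ge\ldots$ be the eigenvalues of $A$. Let $\varphi\ge0$ be an eigenvector for $\lambda_1$ with $\int\varphi^2\drm\mu=1$. We extend it to the torus through its equation
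$$
\varphi(x)=\frac1{\lambda_1+1}\sum_{X\in\eta,\ |X-x|\le r}\varphi(X).
$$
To describe the limit, fix a smooth even probability density $\rho$ supported in the unit ball, set $\rho_\delta:=\delta^{-d}\rho(\cdot/\delta)$ and consider
$$
H_{\sigma,\delta}:=-\kappa\Delta-\sigma\,\xi*\rho_\delta+C_\delta(\sigma)
$$
on $\IT^d$. For $d\le2$, we take
$$
C_\delta(\sigma):=\sigma^2\sum_{l\in\IZ^d}\frac{\widehat\rho_\delta(l)^2}{1+4\pi^2\kappa|l|^2}.
$$
For $d=3$, we take the constant of \cite{Labbe}, which has the form $\sigma^2O(\delta^{-1})+\sigma^4O(|\log\delta|)$. The Anderson Hamiltonian $H_\sigma$ is the limit of these operators, constructed in \cite{AC,GUZ,Labbe}. We use the following known facts about it.
\begin{itemize}
\item[\textbf{(H)}] Almost surely, $H_\sigma$ has eigenvalues $\Lambda_1<\Lambda_2\le\ldots\to\infty$ and a positive normalised ground state $\Phi$. If $\delta\to0$ and $\sigma_n\to\sigma$, then each eigenvalue of $H_{\sigma_n,\delta}$ converges in probability to the corresponding $\Lambda_j$, and the ground state converges in probability to $\Phi$ in $L^2$.
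\end{itemize}
The convergence is Theorem 1 of Labbé \cite{Labbe}. It is stated there for a fixed coupling, but it is obtained from the continuity of the resolvent with respect to an enhanced noise whose components are homogeneous polynomials in $\sigma$. The coupling may therefore vary along a convergent sequence. The simplicity of $\Lambda_1$ and the positivity of $\Phi$ are classical for $d=1$ and proved in \cite{MO} for $d\in\{2,3\}$. For $\sigma=0$, we have $H_0=-\kappa\Delta$ and $\Phi=1$.

\begin{theorem}\label{ThmA}
Suppose that $\sigma_n\to\sigma\in[0,\infty)$. There exist deterministic constants $c_n\sim D$ and a coupling of the graphs with $\xi$ such that, for every $j\ge1$,
$$
\frac{c_n-\lambda_j}{Dr^2}\longrightarrow\Lambda_j\qquad\text{and}\qquad\|\varphi-\Phi\|_{L^2(\IT^d)}\longrightarrow0
$$
in probability. If $\sigma>0$ and $k:=\mathbf 1_{B_r}/|B_r|$, then
$$
c_n=D+|B_r|\sum_{l\in\IZ^d}\frac{\widehat k(l)^2}{1+r^2-\widehat k(l)}+\begin{cases}o(Dr^2)&\text{if }d\le2,\\ o(1)&\text{if }d=3.\end{cases}
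$$
\end{theorem}

For $d=2$ and $\sigma>0$, this gives $\lambda_1=D+\log n+O_\IP(1)$, and the gap $\lambda_1-\lambda_2$ converges in law to $\pi\sigma^{-2}(\Lambda_2-\Lambda_1)$ with no rescaling. For $d=3$, the fluctuations are of order $n^{-1/4}$, and to that precision $c_n$ is only defined implicitly. Applying Theorem \ref{ThmA} in small cubes shows that $n^{-1/4}$ is the scale of a transition.

\begin{theorem}\label{ThmB}
If $\sigma_n\to\infty$, there exist random sets of vertices $S_n$ such that $\mu(S_n)\to0$ and $\int_{S_n}\varphi^2\drm\mu\to1$ in probability. If $\sigma_n$ is bounded, then $\mu(S_n)\to0$ in probability implies $\int_{S_n}\varphi^2\drm\mu\to0$ in probability.
\end{theorem}

The proof starts with a random change of unknown, after which quadratic forms can be compared and the min-max principle applies. This scheme is used for singular operators in \cite{GUZ,MM} with a paracontrolled map, and in \cite{MO} with the exponential transform of \cite{HL}. We do not expand the change of unknown in powers of the noise. We multiply by the generating function $\psi$ of all the walks in the graph, which is a form of the Katz centrality \cite{Katz}. All the renormalisation is then contained in the choice of its parameter.

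\medskip

If $\psi$ is almost constant, the Green function is comparable to the free one. If the Green function is comparable to the free one, Talagrand's inequality shows that $\psi$ is almost constant. A continuity argument, of the kind used for the lace expansion \cite{Slade}, closes this loop. A contraction estimate then shows that $\psi$ hardly changes when the points are mollified at a scale much larger than $r$, where a Gaussian coupling is elementary. The idea of fixing expectations by renormalisation and controlling fluctuations by a Poincaré inequality appears in \cite{LOTT}.

\bigskip

{\noindent\large\textbf{Organisation of the paper}}

\medskip

Section \ref{SecTransform} is deterministic and reduces the comparison of two spectra to the comparison of two generating functions. Section \ref{SecSpectrum} deduces the two theorems from the stochastic estimates, which are proved in Section \ref{SecRenorm} independently of Section \ref{SecSpectrum}. Appendix \ref{Appendix} contains the bounds on nonlocal elliptic operators. Except in Section \ref{SecLoc}, the sequence $\sigma_n$ is bounded, so that $r\gtrsim n^{-1/4}$. We take $n$ large and set
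$$
\delta:=n^{-1/50},\qquad\theta:=(\log n)^{-2},\qquad\Omega:=(r^{-2}+r^{-d})(\log n)^2.
$$
Note that $\Omega/n\lesssim n^{-1/5}$. We fix $h\in[\delta r/2,\delta r]$ such that $1/h$ is an integer. The parameter $\varepsilon=r^2m^2$ ranges over $[r^2,\varepsilon_0]$, where $\varepsilon_0\le\frac15$ is a small absolute constant. Norms and brackets refer to the Lebesgue measure unless another one is specified.

\section{Transformation of the operator}\label{SecTransform}

We introduce here the change of unknown for a general measure. We then use it to estimate eigenvalues and Green functions.

\subsection{The change of unknown}

Let $Kf:=k*f$. Given a finite measure $\nu$ on $\IT^d$, let
$$
Tf:=k*(f\nu).
$$
This is a compact self-adjoint operator on $L^2(\nu)$, and $Tf$ is a bounded function defined on the whole torus. We denote by $t_1\ge t_2\ge\ldots$ its positive eigenvalues, completed by zeros, and by $\varphi=T\varphi/t_1$ a nonnegative eigenfunction normalised in $L^2(\nu)$. For $\nu=\mu$, the operator is $(A+1)/D$. For $z>0$, define
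$$
u_z:=\sum_{j\ge0}z^jT^j1,\qquad\psi:=\varepsilon u_z,\qquad g(\cdot,y):=\sum_{j\ge0}z^{j+1}T^jk(\cdot-y),
$$
with values in $[0,\infty]$. The kernel $g$ is symmetric, and
\begin{equation}\label{EqPsi}
\psi=\varepsilon+zT\psi.
\end{equation}

\begin{definition}
The measure $\nu$ is regular if $|h^{-d}\nu(Q)-1|\le\delta$ for every translate $Q$ of $[0,h)^d$. For a given $\varepsilon$, the pair $(\nu,z)$ is admissible if $\nu$ is regular and $\|\psi-1\|_\infty\le6\theta$.
\end{definition}

Let $\nu$ be regular. Covering a shell of width $O(h)$ around a sphere of radius $r$ by cubes gives
\begin{equation}\label{EqShell}
T1=1+O(\delta),\qquad\int|k(x-y)-k(x'-y)|\,\nu(\drm y)\lesssim\delta\quad\text{for }|x-x'|\le4h.
\end{equation}
For an admissible pair, we combine this with \eqref{EqPsi}, integrated against $\nu$ for the first claim, to get
\begin{equation}\label{EqCont}
z=1+O(\delta+\varepsilon),\qquad|\psi(x)-\psi(x')|\lesssim\delta\quad\text{for }|x-x'|\le4h.
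\end{equation}

To work on a common space, we use a transport map as in \cite{GGHS}. Partition the torus into cubes $Q$ of side $h$ and let $w:=h^{-d}\nu(Q)$ on $Q$. Choose a Borel map $\tau$ which sends each $Q$ into itself and pushes $w\,\drm x$ to $\nu$. Write $\widetilde f:=f\circ\tau$ and
$$
\widetilde Tv(x):=\int k(\tau x-\tau y)v(y)w(y)\,\drm y.
$$
The map $J:f\mapsto\widetilde f$ is an isometry from $L^2(\nu)$ to $L^2(w\,\drm x)$ and $\widetilde T=JTJ^*$. Hence $\widetilde T$ and $T$ have the same nonzero eigenvalues. The transformed operator is
$$
Mv:=w\widetilde\psi\,(1-z\widetilde T)(\widetilde\psi v).
$$
Let $\CE$ be the space of operators
$$
Ev(x)=\int b(x,y)\big(v(x)-v(y)\big)\drm y+\varepsilon q(x)v(x)
$$
with $b$ symmetric and vanishing for $|x-y|>2r$, with the norm
$$
|E|:=\sup_x\int|b(x,y)|\,\drm y+\|q\|_\infty.
$$
It contains the free operator $M_0:=1-K+\varepsilon$, whose inverse is denoted by $G$. Objects attached to a second pair $(\nu',z')$, always with the same $\varepsilon$, carry a prime.

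\begin{lemma}\label{LemM}
For admissible pairs, we have $M\in\CE$ and
$$
|M-M_0|\lesssim\|\psi-1\|_\infty+\delta+\varepsilon,\qquad|M-M'|\lesssim\|\psi-\psi'\|_\infty+\delta+\varepsilon.
$$
\end{lemma}

\begin{proof}
Since $\widetilde\psi=\varepsilon+z\widetilde T\widetilde\psi$, the operator $M$ has the required form with
$$
b(x,y)=z\,w(x)w(y)\widetilde\psi(x)\widetilde\psi(y)k(\tau x-\tau y),\qquad q=w\widetilde\psi.
$$
We have $k(\tau x-\tau y)=k(x-y)$ unless $\big||x-y|-r\big|\le4h$. By \eqref{EqCont}, replacing $(b,q)$ by $\big(\psi(x)\psi(y)k(x-y),\psi\big)$ therefore costs $O(\delta+\varepsilon)$ in norm. Both bounds follow.
\end{proof}

\subsection{Comparison of the quadratic forms}

\begin{lemma}\label{LemForm}
For $E\in\CE$ and $v\in L^2$, we have $|\langle v,Ev\rangle|\lesssim|E|\langle v,M_0v\rangle$.
\end{lemma}

\begin{proof}
By symmetry of $b$,
\begin{equation}\label{EqForm}
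\langle v,Ev'\rangle=\frac12\iint b(x,y)\big(v(x)-v(y)\big)\big(v'(x)-v'(y)\big)\drm x\drm y+\varepsilon\int qvv'.
\end{equation}
Partition the torus into cubes of side comparable to $r$ such that the union of two adjacent cubes has diameter less than $r$. Let $\bar v$ be equal on each cube to the average of $v$. Jensen's inequality gives
$$
\|v-\bar v\|_2^2+r^d\sum_{Q\sim Q'}(\bar v_Q-\bar v_{Q'})^2\lesssim\langle v,(1-K)v\rangle.
$$
For $|x-y|\le2r$, the increment $v(x)-v(y)$ is the sum of $(v-\bar v)(x)$, of $(\bar v-v)(y)$ and of boundedly many increments of $\bar v$ between adjacent cubes near $x$. Inserting this in \eqref{EqForm} proves the claim.
\end{proof}

\begin{proposition}\label{PropCompare}
Consider two admissible pairs. Set $e_j:=1-zt_j$ and $\gamma:=\|\psi-\psi'\|_\infty+\delta+\varepsilon$. Then $0<e_1\lesssim\varepsilon$ and $\|\widetilde\varphi-\varphi\|_2\lesssim\delta$. Moreover
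$$
e_j=\big(1+O(\gamma)\big)e_j'\qquad\text{and}\qquad\|\varphi-\varphi'\|_2\lesssim\theta+\Big(\frac{\gamma\varepsilon}{e_2'-e_1'}\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
The $e_j$ are the min-max values of the quotient
$$
\mathcal R(v):=\frac{\langle v,Mv\rangle}{\int w\widetilde\psi^2v^2},
$$
which is minimal at $v:=\widetilde\varphi/\widetilde\psi$. We have $\mathcal R\gtrsim\varepsilon$ by \eqref{EqForm}, and $\mathcal R(1)\lesssim\varepsilon$. For $\varepsilon_0$ small, Lemmas \ref{LemM} and \ref{LemForm} show first that the forms of $M$ and $M'$ are comparable to that of $M_0$, and then that $\mathcal R=(1+O(\gamma))\mathcal R'$. This proves the claims on the eigenvalues.

The difference $\widetilde\varphi-\varphi$ is the image of $\varphi\in L^2(\nu)$ under the kernel $t_1^{-1}\big(k(\tau x-y)-k(x-y)\big)$. The integrals of its modulus with respect to $\nu(\drm y)$ and to $\drm x$ are $O(\delta)$, so Schur's test gives $\|\widetilde\varphi-\varphi\|_2\lesssim\delta$. Hence $\|v-\varphi\|_2\lesssim\theta$, and likewise for $v'$. Finally $\mathcal R'(v)\le e_1'+C\gamma\varepsilon$. By the spectral theorem, the component of $v$ orthogonal to $v'$ in $L^2(w'\widetilde\psi'^2\drm x)$ has squared norm $O\big(\gamma\varepsilon/(e_2'-e_1')\big)$. Both functions are nonnegative with norm $1+O(\theta)$, which gives the last bound.
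\end{proof}

\subsection{Bounds on the Green function}

Let $g_0:=k+k*Gk$. The important feature of the next statement is that the third bound is linear in $Z$ with the small factor $m^{-1/2}$.

\begin{proposition}\label{PropGreen}
For an admissible pair and all $x,y$, we have
\begin{align}
\|g(x,\cdot)\|_2+\|g(x,\cdot)\|_{L^2(\nu)}&\lesssim r^{-2}m^{-1/2},\label{EqG1}\\
g(x,y)+g_0(x)\lesssim\Omega,\qquad|g(x,y)-g_0(x-y)|&\lesssim\big(\|\psi-1\|_\infty+\delta+\varepsilon\big)\Omega.\label{EqG2}
\end{align}
Suppose that $r,\varepsilon\le\delta$. Given a second admissible pair, let
$$
Z:=\sup_{|x-x'|\le\delta}|\psi(x)-\psi'(x')|.
$$
Then, for $|x-x'|\le\delta+4h$ and $|y_0|\le\delta$,
\begin{equation}\label{EqG3}
\big\|g(x,\cdot)\psi-g'(x',\cdot+y_0)\psi'(\cdot+y_0)\big\|_2\lesssim r^{-2}\big(m^{-1/2}Z+\delta^{1/4}\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $z\widetilde T\widetilde\psi\le(1-\varepsilon/2)\widetilde\psi$, the series $\sum(z\widetilde T)^jf$ converges for bounded $f$, and its sum is $\widetilde\psi M^{-1}(w\widetilde\psi f)$. Therefore
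\begin{equation}\label{EqRep}
g(x,y)=zk(x-y)+\big(\psi(x)-\varepsilon\big)\big(\psi(y)-\varepsilon\big)\langle f_x,M^{-1}f_y\rangle,\qquad f_x:=\frac{zw\widetilde\psi\,k(\tau\cdot-x)}{\psi(x)-\varepsilon}.
\end{equation}
By \eqref{EqPsi}, $f_x$ is a probability density. Both $f_x$ and $f_{\tau x}$ are bumps at $x$ in the sense of Appendix \ref{Appendix}. Lemma \ref{LemM} gives
$$
|M-M_0|\log(1/\varepsilon)\lesssim(\theta+\delta)\log n+\varepsilon_0\log(1/\varepsilon_0),
$$
so Proposition \ref{PropApp} applies if $\varepsilon_0$ is small. The first term of \eqref{EqRep} has norm $O(r^{-3/2})$ in $L^2$ and in $L^2(\nu)$, and $m\le1/r$. Thus \eqref{EqG1} follows from \eqref{EqA1}, used with the families $(f_y)$ and $(f_{\tau y})$. The bounds \eqref{EqG2} follow from \eqref{EqA3} and from $\|f_x-k(\cdot-x)\|_1\lesssim\|\psi-1\|_\infty+\delta+\varepsilon$.

For \eqref{EqG3}, the first terms of \eqref{EqRep} contribute $O(r^{-2}\delta^{1/2})$. By \eqref{EqCont}, the scalar factors in front of the two brackets differ by $O(Z+\delta)$, and we bound their contribution with \eqref{EqA1}. The difference of the brackets is bounded by \eqref{EqA2}, since $|M-M'|\lesssim Z+\delta$.
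\end{proof}

\section{Convergence of the spectrum}\label{SecSpectrum}

We compare the graph with the mollified measure $\mu':=\mu*\rho_\delta$, and the latter with the Anderson Hamiltonian. Propositions \ref{PropFlat} and \ref{PropContract} below provide deterministic numbers $z,z'$ such that the following hold with probability tending to one.
\begin{itemize}
\item[(a)] If $\sigma_n\le(\log n)^{-5}$ and $m=1$, then $(\mu,z)$ is admissible.
\item[(b)] If $\sigma_n>(\log n)^{-5}$ and $m=n^{1/1000}$, then $(\mu,z)$ and $(\mu',z')$ are admissible and $\|\psi-\psi'\|_\infty\le m^{-3}$.
\end{itemize}
In case (b), we have $r=n^{-1/4+o(1)}$ and $r,\varepsilon\le\delta=m^{-20}$. We also use the elementary bounds
\begin{equation}\label{EqFourier}
1-\widehat k(l)\asymp\min(r^2|l|^2,1),\qquad1-\widehat k(l)=4\pi^2\kappa r^2|l|^2+O(r^4|l|^4).
\end{equation}

\subsection{The mollified operator}

\begin{proposition}\label{PropMollified}
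In case (b) with $\sigma_n\to\sigma$, there is a coupling such that the eigenvalues and the ground state associated with $\mu'$ satisfy
$$
t_j'=1+r^2C_\delta(\sigma_n)-r^2\Lambda_j+o_\IP(r^2),\qquad\|\varphi'-\Phi\|_2=o_\IP(1).
$$
\end{proposition}

\begin{proof}
Let $\zeta:=\sqrt n(\mu-1)$ and partition the torus into cubes $Q$ of side $s\asymp n^{-1/8}$. By the $L^1$ Berry--Esseen bound \cite{Esseen}, a Poisson law is at bounded $L^1$-Wasserstein distance from the normal law with the same mean and variance. We can thus couple the masses of the cubes independently with $\IE|\zeta(Q)-\xi(Q)|\lesssim n^{-1/2}$, and then place the points uniformly in each cube. Replacing a test function $f$ by its averages on the cubes gives
$$
\IE|\langle\zeta-\xi,f\rangle|\lesssim s^{-d}n^{-1/2}\|f\|_\infty+s\|\nabla f\|_\infty\lesssim n^{-1/8}\|f\|_{C^1}.
$$
Set $V:=\sigma_n\zeta*\rho_\delta$, so that $\mu'=1+r^2V$. Summing Fourier series, we get
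$$
\IE\|V-\sigma_n\xi*\rho_\delta\|_\infty\lesssim n^{-1/8}\delta^{-4}\to0,\qquad\IE\|V\|_\infty\lesssim\delta^{-3}.
$$
By (H), the eigenvalues of $-\kappa\Delta-V$ are $\Lambda_j-C_\delta(\sigma_n)+o_\IP(1)$ and its ground state converges to $\Phi$. Moreover $R:=1+2\|V\|_\infty$ satisfies $r^2R^2=o_\IP(1)$.

Let $H^{(r)}:=r^{-2}(1-K)-V$. By \eqref{EqFourier}, the inverses of $r^{-2}(1-K)+R$ and $-\kappa\Delta+R$ differ by $O(r^2)$ in norm. By the Neumann series in $V$, so do the inverses of $H^{(r)}+R$ and $-\kappa\Delta-V+R$. The $j$-th eigenvalues of $H^{(r)}$ and $-\kappa\Delta-V$ thus differ by $O_j(r^2R^2)$. The top gap of these inverses is at least of order $(\Lambda_2-\Lambda_1)R^{-2}\gg r^2$, so the ground states differ by $o_\IP(1)$.

Finally, with $F:=\mu'f$, we have
$$
\frac{\langle f,(1-T')f\rangle_{L^2(\mu')}}{r^2\|f\|^2_{L^2(\mu')}}=\frac{r^{-2}\langle F,(1-K)F\rangle-\int VF^2/\mu'}{\int F^2/\mu'}=\big(1+O(r^2R)\big)\frac{\langle F,H^{(r)}F\rangle}{\|F\|_2^2}+O(r^2R^2).
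$$
The $j$-th eigenvalue of $H^{(r)}$ is $O_j(R)$, hence the min-max principle gives the claim on $t_j'$. The nonnegative function $\mu'\varphi'$ minimises the quotient of $H^{(r)}$ up to $o_\IP(1)$. Since $\Lambda_1<\Lambda_2$, it converges to $\Phi$.
\end{proof}

\subsection{Convergence to the Anderson Hamiltonian}

\begin{proof}[Proof of Theorem \ref{ThmA}]
It is enough to treat separately the values of $n$ in cases (a) and (b). In both, $z\to1$ by \eqref{EqCont}.

In case (a), we have $\sigma=0$ and $\varepsilon=r^2$. The Lebesgue measure together with $1-\varepsilon$ is an admissible pair, for which $\psi'=\varphi'=1$ and $e_j'=r^2(1+\Lambda_j+o(1))$ by \eqref{EqFourier}. Proposition \ref{PropCompare} applies with $\gamma\to0$. Since $\lambda_j+1=Dt_j$, it gives the result with $c_n:=D(1-r^2)/z-1$.

In case (b), we apply Proposition \ref{PropCompare} to $(\mu,z)$ and $(\mu',z')$, with $\gamma\lesssim m^{-3}$. Proposition \ref{PropMollified} gives
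$$
e_j'-e_1'=r^2\big(\Lambda_j-\Lambda_1+o_\IP(1)\big),
$$
hence $e_j'=O_\IP(\varepsilon)$. Since $\gamma\varepsilon\lesssim r^2/m$, we obtain $zt_j=z't_j'+o_\IP(r^2)$ and $\|\varphi-\varphi'\|_2=o_\IP(1)$. The convergence follows with
\begin{equation}\label{EqCn}
c_n:=D\,\frac{z'}z\big(1+r^2C_\delta(\sigma_n)\big)-1\sim D.
\end{equation}
The expansion of this constant is Proposition \ref{PropConstant}.
\end{proof}

\subsection{Localisation of the Perron vector}\label{SecLoc}

\begin{proof}[Proof of Theorem \ref{ThmB}]
If $\sigma_n$ is bounded, we may assume that it converges. Then $\widetilde\varphi\to\Phi$ in $L^2$ by Theorem \ref{ThmA} and Proposition \ref{PropCompare}. The claim follows since $\int_S\varphi^2\drm\mu=\int_{\tau^{-1}S}w\widetilde\varphi^2$ and $|\tau^{-1}S|\le2\mu(S)$.

Suppose now that $\sigma_n\to\infty$. Let $L:=\sigma_n^{-2/(4-d)}\to0$ and $s:=Dr^2/L^2$. The geometric graph on a torus of side $L$ rescales to one on $\IT^d$ with intensity $nL^d$ and radius $r/L\asymp D^{-1/(4-d)}\to0$, and its disorder parameter equals $1$. Let $\lambda^*$ be its largest eigenvalue. Theorem \ref{ThmA} provides $c\sim D$ such that $(\lambda^*-c)/s$ converges in law to $-\Lambda_1$, with $\sigma=1$. This limit is unbounded above, because $\Lambda_1+\langle\xi,1\rangle$ is independent of the Gaussian variable $\langle\xi,1\rangle$.

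In either torus, let $\lambda(x)$ be the largest eigenvalue of the graph induced on the cube of centre $x$ and side $L/2$. Its law is the same in both. Take $\chi\ge0$ with $\int\chi^2=1$, obtained by dilating a fixed smooth function and supported in the centred cube of side $L/4$. Put $\chi_x:=\chi(\cdot-x)$. For neighbours $X,Y$, we have $\int\chi_x(X)\chi_x(Y)\drm x\ge1-Cr^2/L^2$. Since $\varphi\ge0$, this yields
\begin{equation}\label{EqIMS}
\Big(1-C\frac{r^2}{L^2}\Big)\lambda_1\le\int\langle\chi_x\varphi,A\chi_x\varphi\rangle_{L^2(\mu)}\drm x\le\int\lambda(x)P(x)\,\drm x,\qquad P(x):=\int\chi_x^2\varphi^2\drm\mu,
\end{equation}
where $P$ is a probability density.

In the small torus, each $\chi_x$ is supported in one of $4^d$ fixed cubes of side $L/2$. The same computation shows that one of these cubes has an eigenvalue at least $(1-Cr^2/L^2)\lambda^*$. Hence $\liminf\IP(\lambda(0)\ge c+a's)>0$ for every $a'$. The unit torus contains a diverging number of disjoint such cubes, and they are independent. Therefore $\IP(\lambda_1\ge c+a's)\to1$ for every $a'$.

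Fix $a$ and let $W:=\{x\in\IT^d;\ \lambda(x)>c+as\}$. As $\lambda(0)$ is stochastically dominated by $\lambda^*$, we have $\limsup\IE|W|\le\IP(-\Lambda_1\ge a)$. We always have $\lambda(x)\le\lambda_1$. If $\lambda_1\ge c+a's$ with $a'>a$, then $1-\lambda(x)/\lambda_1\gtrsim(a'-a)r^2/L^2$ outside $W$, and \eqref{EqIMS} gives $\int_{W^c}P\lesssim1/(a'-a)$. Thus $\int_{W^c}P\to0$ in probability. The set $S:=\{X\in\eta;\ \int_W\chi_x(X)^2\drm x\ge\frac12\}$ satisfies
$$
\int_{S^c}\varphi^2\drm\mu\le2\int_{W^c}P,\qquad\mu(S)\le2\int_W\Big(\int\chi_x^2\,\drm\mu\Big)\drm x.
$$
The inner integral has mean $1$ and variance $O(1/(nL^d))$, so $\IE\mu(S)\le2\IE|W|+o(1)$. We conclude by letting $a$ go to infinity slowly enough.
\end{proof}

\section{Stochastic renormalisation of the generating function}\label{SecRenorm}

Let $\nu=\mu*\varrho$, where $\varrho$ is either the Dirac mass at $0$ or $\rho_\delta(y)\drm y$. We say that an event is overwhelming if its complement has probability $O(n^{-N})$ for every $N$. Every cube of side $h$ lies between two cubes of volumes $h^d(1\pm\delta/3)$ taken from a fixed family of polynomial size. Since $nh^d\delta^2\gtrsim n^{1/4}\delta^5=n^{3/20}$, Chernoff's bound shows that the regularity of $\mu$ is overwhelming. It implies that of $\mu'$ by averaging.

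\medskip

We renormalise by taking for $z=z(\varepsilon)$ the smallest solution of
\begin{equation}\label{EqRenorm}
\IE\big[\min(\varepsilon u_z(0),2)\big]=1.
\end{equation}
Such a solution exists. Indeed, $T$ is compact, so $u_z(0)$ is the Taylor series of a meromorphic function, and its coefficients are nonnegative. By Pringsheim's theorem, it is continuous in $z$ with values in $[1,\infty]$. The expectation is then continuous and nondecreasing. It equals $\varepsilon$ at $z=0$, and its limit is at least $2\IP(\nu(B_r)>0)>1$. By stationarity, \eqref{EqRenorm} holds with $0$ replaced by any point.

\subsection{The generating function is almost constant}

We use Reitzner's version \cite[Theorem 1.1]{Reitzner} of Talagrand's inequality. For a set $\mathcal A$ of configurations, let
$$
d_T(\eta,\mathcal A):=\sup_\alpha\inf_{\eta'\in\mathcal A}\sum_{X\in\eta\setminus\eta'}\alpha_X,
$$
where $\alpha\ge0$ and $\sum_{X\in\eta}\alpha_X^2\le1$. Then $\IP(\eta\in\mathcal A)\,\IP(d_T(\eta,\mathcal A)\ge s)\le e^{-s^2/4}$.

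\begin{proposition}\label{PropFlat}
Suppose that $\sigma_nm^{-1/2}\le(\log n)^{-5}$, and let $N\ge1$. For $n$ large, with probability at least $1-n^{-N}$, the pair $(\nu,z(\varepsilon))$ is admissible and
\begin{equation}\label{EqFlat}
\|\psi-1\|_\infty\le C_N\big(\sigma_nm^{-1/2}\sqrt{\log n}+\delta\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\CG_\varepsilon(t)$ be the event that $\nu$ is regular and $\|\varepsilon u_{z(\varepsilon)}-1\|_\infty\le t$. The assumption also holds for all larger $\varepsilon$, and it makes the right-hand side of \eqref{EqFlat} less than $\theta^2$.

\medskip

\textbf{Step 1.} Suppose that $\CG:=\CG_\varepsilon(6\theta)$ has probability at least $1-\delta$. We show that \eqref{EqFlat} holds on $\CG$ outside an event of probability $n^{-N-1}$.

Fix $x$. Expanding $\nu=n^{-1}\sum_X\varrho(\cdot-X)$ writes $\psi(x)$ as a sum of nonnegative weights indexed by the finite sequences of points of $\eta$. Cutting a sequence at an occurrence of $X$ shows that the total weight of those containing $X$ is at most
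$$
\alpha_X:=\frac1n\int g(x,X+y)\psi(X+y)\varrho(\drm y).
$$
Every other configuration $\eta'$ therefore satisfies
$$
\psi_{\eta'}(x)\ge\psi_{\eta\cap\eta'}(x)\ge\psi_\eta(x)-\sum_{X\in\eta\setminus\eta'}\alpha_X,
$$
where $\alpha$ depends on $\eta$ only. On $\CG$, Jensen's inequality and \eqref{EqG1} give
$$
\sum_{X\in\eta}\alpha_X^2\lesssim\frac1n\|g(x,\cdot)\|_{L^2(\nu)}^2\lesssim\frac{\sigma_n^2}m.
$$
Consequently, for all $a$ and $t>0$,
$$
\IP\big(\psi(x)\le a\big)\,\IP\big(\CG,\ \psi(x)\ge a+t\big)\le e^{-cmt^2/\sigma_n^2}.
$$
Let $a_0$ be a median of $\psi(0)$, hence of every $\psi(x)$. Taking $a=a_0$ and $a=a_0-t$, we get
$$
\IP\big(\CG,\ |\psi(x)-a_0|\ge t\big)\le5e^{-cmt^2/\sigma_n^2}.
$$
The grid of mesh $h$ has at most $n$ points. A union bound and \eqref{EqCont} give \eqref{EqFlat} with $a_0$ in place of $1$. Since $\IP(\CG^c)\le\delta$, condition \eqref{EqRenorm} then gives the same bound for $|a_0-1|$.

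\medskip

\textbf{Step 2.} Suppose that $\CG_\varepsilon(\theta^2)$ has probability at least $1-\delta$. We show that $\CG_\varepsilon(\theta^2)\subset\CG_{\bar\varepsilon}(6\theta)$ for $\bar\varepsilon\in[(1-\theta)\varepsilon,\varepsilon]$.

Let $z=z(\varepsilon)$ and $\bar z:=(1+4\theta\varepsilon)z$. On $\CG_\varepsilon(\theta^2)$, we have
$$
(1-\bar zT)u_z=1-4\theta(\psi-\varepsilon)\in[1-5\theta,1-3\theta].
$$
In particular $(\bar zT)^ju_z\to0$. Applying $\sum(\bar zT)^j$ gives
$$
\frac{u_z}{1-3\theta}\le u_{\bar z}\le\frac{u_z}{1-5\theta}.
$$
Thus $\bar\varepsilon u_{\bar z}\ge1+\theta$ with probability at least $1-\delta$. Since $(1+\theta)(1-\delta)>1$, we get $z\le z(\bar\varepsilon)\le\bar z$. On $\CG_\varepsilon(\theta^2)$, the function $\bar\varepsilon u_{z(\bar\varepsilon)}$ therefore lies between $(1-\theta)(1-\theta^2)$ and $(1+\theta^2)/(1-5\theta)$, as required.

\medskip

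\textbf{Step 3.} If $\nu$ is regular, then \eqref{EqShell} places $u_z$ between the two geometric series of ratios $z(1\pm C\delta)$. It follows that $z(\varepsilon_0)=1-\varepsilon_0+O(\delta)$ and that $\CG_{\varepsilon_0}(\theta^2)$ is overwhelming. Alternating Steps 2 and 1, we go from $\varepsilon_0$ to $\varepsilon$ in $O((\log n)^3)$ iterations. Each of them loses a probability at most $n^{-N-1}$.
\end{proof}

\subsection{Stability under mollification}

From now on, we are in case (b). The numbers $z$ and $z'$ are given by \eqref{EqRenorm} for $\mu$ and $\mu'$. By Proposition \ref{PropFlat}, the event $\CG$ that $\mu$ is regular and that $\psi$ and $\psi'$ are uniformly within $m^{-1/3}$ of $1$ is overwhelming.

Write $F^X:=F(\eta\cup\{X\})$ and $\partial_XF:=F^X-F$. We call $(\eta,X)$ good if both $\eta$ and $\eta\cup\{X\}$ belong to $\CG$. By Mecke's formula, the other pairs have $\IP\otimes\drm X$ measure at most $\IP(\CG^c)+\IE[\mu(\IT^d)\mathbf 1_{\CG^c}]$, which is $O(n^{-N})$ for every $N$. For a good pair and either choice of $\varrho$, subtracting the equations \eqref{EqPsi} for $\psi^X$ and $\psi$ gives
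\begin{equation}\label{EqAdd}
\partial_X\psi(x)=\frac1n\int g(x,X+y)\psi^X(X+y)\varrho(\drm y)=O(n^{-1/5}),
\end{equation}
where the bound comes from \eqref{EqG2}.

For bounded $F$ and $p\ge2$, we have the Poincaré inequality
\begin{equation}\label{EqPoincare}
\|F-\IE F\|_{L^p(\IP)}\lesssim_p\Big\|\Big(n\int|\partial_XF|^2\drm X\Big)^{1/2}\Big\|_{L^p(\IP)}+\Big(n\int\IE|\partial_XF|^p\drm X\Big)^{1/p}.
\end{equation}
Indeed, attach independent uniform times in $[0,1]$ to the points. By the Clark--Ocone formula \cite{LP}, $F-\IE F$ is the compensated Poisson integral of $I(t,X):=\IE[\partial_XF|\mathcal F_{t-}]$. Kunita's inequality \cite[Theorem 4.4.23]{Applebaum} bounds its $p$-th moment by a multiple of $\IE(n\iint I^2)^{p/2}+n\IE\iint|I|^p$. The inequalities of Minkowski and Jensen remove the conditioning.

\begin{proposition}\label{PropContract}
With probability tending to one, we have $\|\psi-\psi'\|_\infty\le m^{-3}$.
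\end{proposition}

\begin{proof}
Let $Z$ be as in Proposition \ref{PropGreen} on $\CG$, and zero elsewhere. For $|x-x'|\le\delta+4h$, consider
$$
F:=\min(\psi(x),2)-\min(\psi'(x'),2).
$$
The renormalisation \eqref{EqRenorm} gives exactly $\IE F=0$. For a good pair, the truncations are inactive and
$$
n\,\partial_XF=\int\Big(g(x,X)\psi^X(X)-g'(x',X+y)\psi'^X(X+y)\Big)\rho_\delta(y)\,\drm y.
$$
By \eqref{EqAdd} and \eqref{EqG1}, removing the superscripts $X$ costs $O(n^{-1/5}r^{-2})$ in $L^2(\drm X)$. Then \eqref{EqG3} and Minkowski's inequality yield
$$
\Big(n\int|\partial_XF|^2\mathbf 1_{\text{good}}\,\drm X\Big)^{1/2}\lesssim\sigma_n\big(m^{-1/2}Z+\delta^{1/4}\big).
$$
The other pairs contribute less than any power of $1/n$ to \eqref{EqPoincare}, since $|\partial_XF|\le4$. Take $p=10^4$. The last term of \eqref{EqPoincare} is $O(n^{1/p-1/5})$, hence
$$
\|F\|_{L^p(\IP)}\lesssim m^{-1/2}\|Z\|_{L^p(\IP)}+\delta^{1/4}.
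$$
By \eqref{EqCont}, $Z$ is at most $C\delta$ plus the maximum of $|F|$ over such pairs $(x,x')$ in the grid of mesh $h$. There are at most $n^2$ of them. Since $n^{2/p}=m^{1/5}$ and $\delta^{1/4}=m^{-5}$, we obtain
$$
\|Z\|_{L^p(\IP)}\lesssim m^{-3/10}\|Z\|_{L^p(\IP)}+m^{-4}.
$$
As $Z$ is bounded, the first term can be absorbed. Markov's inequality concludes the proof.
\end{proof}

\subsection{The renormalisation constant}

\begin{proposition}\label{PropConstant}
If $\sigma>0$, the constant \eqref{EqCn} has the expansion stated in Theorem \ref{ThmA}.
\end{proposition}

\begin{proof}
Multiply \eqref{EqPsi} at $x=0$ by $\mathbf 1_\CG$ and take expectations. Condition \eqref{EqRenorm} and Mecke's formula give
$$
1-\varepsilon=z\iint k(X+y)\,\IE\big[\psi^X(X+y)\mathbf 1_{\text{good}}\big]\varrho(\drm y)\drm X+O(n^{-N}).
$$
Let $\beta:=m^{-1/3}\Omega/n$, which is $o(r^2)$ for $d\le2$ and $o(1/D)$ for $d=3$. For good pairs, \eqref{EqAdd} and \eqref{EqG2} give
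$$
\psi^X(X+y)=\psi(X+y)+\frac1n(g_0*\varrho)(y)+O(\beta).
$$
Using \eqref{EqRenorm} once more, we get $(1-\varepsilon)/z=1+n^{-1}(g_0*\varrho*\varrho)(0)+O(\beta)$. We take the ratio of this identity for the two choices of $\varrho$. Since $k(0)=n/D$ and $(k*\rho_\delta*\rho_\delta)(0)\lesssim\delta^{-d}$, this gives
$$
\frac{z'}z=1+\frac1D+\frac1n\sum_l\frac{\widehat k(l)^2\big(1-\widehat\rho_\delta(l)^2\big)}{1+\varepsilon-\widehat k(l)}+O(\beta)+o(r^2).
$$
By \eqref{EqFourier} and Parseval's identity, replacing $\varepsilon$ by $r^2$ costs at most a multiple of
$$
\frac\varepsilon n\Big(r^{-4}\sum_{l\neq0}\frac{\min(1,\delta^2|l|^2)}{|l|^4}+r^{-d}\Big)\lesssim\varepsilon\delta=o(r^2).
$$
Again by \eqref{EqFourier}, we have uniformly in $l$
$$
\frac{r^2\widehat k(l)^2}{1+r^2-\widehat k(l)}=\frac1{1+4\pi^2\kappa|l|^2}+O(r^2).
$$
For $d\le2$, the terms containing $\widehat\rho_\delta^{\,2}$ thus contribute $-r^2C_\delta(\sigma_n)+o(r^2)$ to $z'/z$, which cancels the factor $1+r^2C_\delta(\sigma_n)$ in \eqref{EqCn}. For $d=3$, both quantities are $O(r^2/\delta)=o(1/D)$. The result follows since $D/n=|B_r|$.
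\end{proof}

\appendix

\section{Nonlocal elliptic estimates}\label{Appendix}

We prove here the bounds on small perturbations of $M_0$ used in Proposition \ref{PropGreen}. The argument is the classical perturbative one for gradient estimates. Since a logarithmic loss is harmless, it only needs Young's inequality.

Let $k_j:=k^{*j}$ and $\nabla_sf:=f(\cdot+s)-f$. For $j\ge1$, set
$$
\omega_j^0(x):=\sup|k_j(x+s_0)|,\quad\omega_j^1(x):=\sup|\nabla_{s_1}k_j(x+s_0)|,\quad\omega_j^2(x):=\sup|\nabla_{s_1}\nabla_{s_2}k_j(x+s_0)|,
$$
with suprema over $|s_0|,|s_1|,|s_2|<5r$.

\begin{lemma}\label{LemKernel}
For $i\in\{0,1,2\}$ and $p\in[1,\infty]$, we have
$$
\|\omega_j^i\|_p\lesssim j^{-i/2}\big(1+(r\sqrt j)^{-d}\big)^{1-1/p}.
$$
\end{lemma}

\begin{proof}
The density $k$ is a mixture in which the uniform density on a cube of side $r$ has a fixed positive weight. The $N$-th convolution power of the latter is a product of symmetric unimodal densities bounded by $C/(r\sqrt N)$. On the torus, it is thus bounded by $C(1+(r\sqrt N)^{-d})$, and its gradient has total variation $O(1/(r\sqrt N))$. The density $k$ itself satisfies these bounds with $N=1$. Expanding the last $j-1$ factors of $k_j$ and averaging over the binomial variable $N$, we get
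$$
\|k_j\|_\infty\lesssim1+(r\sqrt j)^{-d},\qquad\|\nabla k_j\|_{\mathrm{TV}}\lesssim(r\sqrt j)^{-1}.
$$
The lemma is immediate for $j\le3$. For $j\ge4$, writing $k_j=k*k_{j-1}$ gives
$$
\omega_j^i\lesssim r^{i-d}\,\mathbf 1_{B_{16r}}*|\nabla^ik_{j-1}|.
$$
Split $k_{j-1}$ into three factors of comparable lengths and let each derivative fall on a different one. This gives the cases $p=1$ and $p=\infty$, and the others follow by interpolation.
\end{proof}

For a bounded Borel function $v$, define with open balls
$$
\mathsf Nv(x):=\osc_{B(x,r)}v+\sqrt\varepsilon\sup_{B(x,r)}|v|,\qquad\|v\|_{[p]}:=\|\mathsf Nv\|_p.
$$
By chaining overlapping balls, the function $v^\sharp(x):=\osc_{B(x,4r)}v$ satisfies $\|v^\sharp\|_p\lesssim\|v\|_{[p]}$. Hence \eqref{EqForm} gives, for conjugate exponents,
\begin{equation}\label{EqHolder}
|\langle v,Ev'\rangle|\lesssim|E|\,\|v\|_{[p]}\|v'\|_{[p']}.
\end{equation}

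\begin{lemma}\label{LemNeumann}
For $E\in\CE$ and $p\in[1,\infty]$, we have $\|GEv\|_{[p]}\lesssim|E|\log(1/\varepsilon)\|v\|_{[p]}$.
\end{lemma}

\begin{proof}
We use $G=\sum_{j\ge0}(1+\varepsilon)^{-j-1}K^j$. For $j=0$, we have $\mathsf N(Ev)\lesssim|E|(v^\sharp+\mathsf Nv)$. For $j\ge1$, apply \eqref{EqForm} to $K^jEv(x)=\langle k_j(x-\cdot),Ev\rangle$ to get
$$
\mathsf N(K^jEv)\lesssim|E|\Big((\omega_j^2+\sqrt\varepsilon\,\omega_j^1)*v^\sharp+\varepsilon(\omega_j^1+\sqrt\varepsilon\,\omega_j^0)*|v|\Big).
$$
By Lemma \ref{LemKernel}, its $L^p$ norm is at most $C|E|\big(j^{-1}+\sqrt\varepsilon j^{-1/2}+\varepsilon\big)\|v\|_{[p]}$. Summing against $(1+\varepsilon)^{-j}$ proves the claim.
\end{proof}

A bump at $x$ is a probability density supported in $B(x,2r)$ and bounded by $Cr^{-d}$, for a fixed constant $C$.

\begin{proposition}\label{PropApp}
Let $M,M'\in\CE$ be within $c_0/\log(1/\varepsilon)$ of $M_0$, where $c_0$ is a small absolute constant. Let $f,f'$ be bumps at $x,x'$, and let $f_y,f_y'$ be measurable families of bumps at $y$ and $y+y_0$. Then
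\begin{align}
\big\|\langle f,M^{-1}f_y\rangle\big\|_{L^2(\drm y)}&\lesssim r^{-2}m^{-1/2},\label{EqA1}\\
\|Gf\|_\infty\lesssim\Omega,\qquad|\langle f,(M^{-1}-G)f'\rangle|&\lesssim|M-M_0|\,\Omega.\label{EqA3}
\end{align}
If moreover $r\le\delta$ and $|x-x'|,|y_0|\le2\delta$, then
\begin{equation}\label{EqA2}
\big\|\langle f,M^{-1}f_y\rangle-\langle f',M'^{-1}f_y'\rangle\big\|_{L^2(\drm y)}\lesssim r^{-2}\big(m^{-1/2}|M-M'|+\delta^{1/4}\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $M^{-1}=(1+G(M-M_0))^{-1}G$, so Lemma \ref{LemNeumann} gives $\|M^{-1}a\|_{[p]}\le2\|Ga\|_{[p]}$. Apply \eqref{EqHolder} to $\langle M^{-1}a,MM^{-1}a'\rangle$ and to $\langle M'^{-1}a,(M'-M)M^{-1}a'\rangle$. For bounded $a,a'$, we get
\begin{equation}\label{EqBilinear}
\begin{aligned}
|\langle a,M^{-1}a'\rangle|&\lesssim\|Ga\|_{[p]}\|Ga'\|_{[p']},\\
|\langle a,(M^{-1}-M'^{-1})a'\rangle|&\lesssim|M-M'|\,\|Ga\|_{[p]}\|Ga'\|_{[p']}.
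\end{aligned}
\end{equation}

It remains to estimate the free operator. We have $\mathsf N(Gf)\lesssim\Theta(\cdot-x)$ with
$$
\Theta:=\omega_1^0+\sum_{j\ge1}(1+\varepsilon)^{-j}(\omega_j^1+\sqrt\varepsilon\,\omega_j^0).
$$
Since $\sqrt\varepsilon(1+\varepsilon)^{-j/2}\lesssim j^{-1/2}$ and $d\le3$, Lemma \ref{LemKernel} gives
$$
\|\Theta\|_{4/3}\lesssim\sum_{j\ge1}(1+\varepsilon)^{-j/2}j^{-1/2}\big(1+(r\sqrt j)^{-3/4}\big)\lesssim r^{-1}m^{-1/4}.
$$
The same sum with the exponent $d/2$ in place of $3/4$ gives $\|\Theta\|_2^2\lesssim\Omega$. We also have
$$
\|Gf\|_\infty\lesssim\sum_{j\ge1}(1+\varepsilon)^{-j}\big(1+(r\sqrt j)^{-d}\big)\lesssim\Omega.
$$
Together with \eqref{EqBilinear} for $p=2$, this proves \eqref{EqA3}.

Under the assumptions of \eqref{EqA2}, consider $\mathsf N(K^j(f-f'))$. For $j\le(\delta/r)^2$, we bound the two terms separately. For larger $j$, join $x$ to $x'$ by $O(\delta/r)$ equally spaced points $x_i$ with steps at most $r$. As $f$ and $f'$ have the same mass, telescoping gives
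$$
\mathsf N\big(K^j(f-f')\big)\lesssim\sum_i(\omega_j^2+\sqrt\varepsilon\,\omega_j^1)(\cdot-x_i).
$$
Thus $\mathsf N(G(f-f'))\lesssim\Theta_{x'-x}(\cdot-x)$, for a function which depends only on $x'-x$ and satisfies
$$
\|\Theta_{x'-x}\|_{4/3}\lesssim\sum_{j\le(\delta/r)^2}\frac{(r\sqrt j)^{-3/4}}{\sqrt j}+\frac\delta r\sum_{j>(\delta/r)^2}\frac{1+(r\sqrt j)^{-3/4}}{j(1+\varepsilon)^{j/2}}\lesssim\frac{\delta^{1/4}+\delta\log n}r\lesssim\frac{\delta^{1/4}}r.
$$

Finally, let $\|F\|_2=1$ and put $U:=\int F(y)f_y\drm y$ and $U':=\int F(y)f_y'\drm y$. Young's inequality gives
$$
\|GU\|_{[4]}\lesssim\big\|\Theta*|F|\big\|_4\lesssim r^{-1}m^{-1/4},\qquad\|G(U-U')\|_{[4]}\lesssim\big\|\Theta_{y_0}*|F|\big\|_4\lesssim r^{-1}\delta^{1/4}.
$$
By duality, \eqref{EqA1} follows from \eqref{EqBilinear} with $p=4/3$. So does \eqref{EqA2}, once we write
$$
\langle f,M^{-1}U\rangle-\langle f',M'^{-1}U'\rangle=\langle f-f',M^{-1}U\rangle+\langle f',(M^{-1}-M'^{-1})U\rangle+\langle f',M'^{-1}(U-U')\rangle.
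$$
\end{proof}

\end{document}
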